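\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\hl}{\widehat{\mathfrak l}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\D}{\mathcal D}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title[Smooth modules in type I]{Smooth modules over the $N=2$ and $N=4$ superconformal algebras and affine Lie superalgebras of type I}
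\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the smooth representation theory of conformal Lie superalgebras of type I to that of their even parts. This class contains the $N=2$ and the small $N=4$ superconformal algebras and the affinizations of $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$. Under a nondegeneracy condition, which in these examples excludes only the critical level of the affine algebras, every finitely generated smooth module has a finite filtration whose factors either embed in semi-infinite Kac modules or are annihilated by one explicit field. Every simple smooth module not annihilated by this field is the socle of the Kac module of a unique simple smooth module over the even part. For the $N=2$ algebra, at arbitrary central charge, the only simple modules not obtained in this way are those of the unitary discrete series.
\end{abstract}

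\maketitle
\tableofcontents

\section{Introduction}

The $N=2$ and the small $N=4$ superconformal algebras are the symmetry algebras of sigma models with Calabi--Yau and hyperk\"ahler targets. Affine Lie superalgebras play the same role for supergroup targets. A module over one of these algebras is smooth if each vector is killed by all modes of sufficiently large degree. Smooth modules are the weak modules over the associated vertex superalgebra \cite{LL}, and they need not have a weight decomposition or an energy bounded from below.

Mazorchuk and Zhao \cite{MZ} described the simple smooth Virasoro modules in terms of finite-dimensional solvable Lie algebras. Similar descriptions were then found for the Neveu--Schwarz and Ramond algebras \cite{LPX,CYZ}, and at nonzero level for the twisted Heisenberg--Virasoro algebra \cite{TYZ} and the $N=1$ superconformal current algebra \cite{LPXZ}. The last paper is our starting point. Its authors single out the classification of all smooth modules over a given Lie superalgebra as a major problem. For extended supersymmetry there are results on the twisted $N=2$ algebra \cite{CSX} and on Whittaker modules over a subalgebra of the untwisted one \cite{JXZ}. We know of no description of arbitrary simple smooth modules over the untwisted $N=2$ algebra, the $N=4$ algebra or $\widehat{\mathfrak{gl}}(m|n)$.

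These three algebras are of type I: they have a grading $\g=\g^{-1}\oplus\fl\oplus\g^{1}$ in which $\fl$ is the even part. When the odd part is finite-dimensional, Chen and Mazorchuk \cite{CM} proved that Kac induction gives a bijection between the simple modules over $\fl$ and over $\g$. See \cite{CFR} for bounded affine modules of level zero. In our setting Kac induction destroys smoothness. Its replacement is $K(E)=E\otimes F$, where $F$ is a fermionic Fock space and $E$ is a smooth module over $\hl$, the even part with shifted central terms. Such realizations are of the type of Wakimoto modules \cite{FF}. They are known in physics for the $N=2$ algebra \cite{GS,BLNW} and for affine superalgebras \cite{BVW,QS}. Our main result is that they account for all smooth modules, up to exceptions cut out by one relation.

In Section 2 we define the class of \emph{nondegenerate} algebras of type I and attach to each an integer $k_0\ge0$. A module is \emph{exceptional} if it is killed by $\prod_a\psi^a\,\partial\psi^a\cdots\partial^{k_0-1}\psi^a$, where the $\psi^a$ are the fields whose modes span $\g^1$. If $k_0=0$, which is the generic case in our examples, no nonzero module is exceptional.

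\medskip
\noindent{\bf Main theorem 1} (Theorems \ref{filtration} and \ref{simple})
{\it Let $\g$ be nondegenerate of type I.

{\rm(i)} Every finitely generated smooth $\g$-module has a finite filtration each of whose factors is exceptional or embeds in some $K(E)$.

{\rm(ii)} If $E$ is simple, the socle $L(E)$ of $K(E)$ is simple or zero. Call $E$ stable if $L(E)\ne0$. Then $E\mapsto L(E)$ is a bijection from the isomorphism classes of stable simple smooth $\hl$-modules to those of non-exceptional simple smooth $\g$-modules.}

\medskip
Let $\fv_m=\Vir_{\ge0}/\Vir_{>m}$, and let $\D_n$ be the $n$-th Weyl algebra.

\medskip
\noindent{\bf Main theorem 2} (Theorem \ref{N2})
{\it A simple smooth module over the $N=2$ algebra of central charge $c\in\C$ is of exactly one of the following kinds:

{\rm(i)} one of the $(p+1)(p+2)/2$ unitary highest weight modules with $c=3p/(p+2)$, $p\in\N$;

{\rm(ii)} $L(E)$ for a unique simple smooth module $E$ over the twisted Heisenberg--Virasoro algebra of central charge $(c+11,-1)$ and level $c/3-1$.

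\noindent If $c\ne3$, then $E$ is given explicitly by a scalar and a simple $U(\fv_m)\otimes\D_n$-module.}

\medskip
\noindent{\bf Main theorem 3} (Theorems \ref{N4} and \ref{affine})
{\it {\rm(i)} The small $N=4$ algebra is nondegenerate for all $c$, and $k_0=0$ unless $c=-6+6/j$ with $j\in\Z\setminus\{0,-1\}$. If $c\neq-6$, each simple smooth $\hl$-module is the tensor product of a simple smooth Virasoro module and an integrable $\hsl$-module, or is determined by an integer and a simple module over $U(\fv_m\oplus\fv_{m'})\otimes\D_n\otimes\D(\C^*)$.

{\rm(ii)} The affinizations of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$, $\mathfrak{psl}(n|n)$ and $\mathfrak{osp}(2|2n)$ are nondegenerate at every noncritical level, and $k_0=0$ outside an explicit bounded set of rational levels.}

\medskip
Stability is a descending chain condition. We verify it for large classes of Whittaker modules and of modules of Mazorchuk--Zhao type (Proposition \ref{criterion} and Corollary \ref{whittaker}). In contrast with \cite{CM} it is not automatic: for the $N=2$ algebra there are unstable modules at every central charge (Examples \ref{ex3} and \ref{exgen}). We do not have an explicit test of stability for every $E$, and we list the simple exceptional modules only for the $N=2$ algebra.

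The proof attaches to each vector $v$ two orders $o(v)$ and $\bar o(v)$, which measure how far the Dirac seas of $\g^{1}$ and $\g^{-1}$ can be filled starting from $v$. The key step is the inequality $o(v)+\bar o(v)\le0$, valid away from exceptional submodules. It replaces the finite-dimensionality of the odd part in \cite{CM}.

Section 2 contains the definitions. In Section 3 we construct $K$ and its left adjoint, and in Section 4 we prove Main theorem 1. Section 5 treats the $N=2$ algebra, and Section 6 the $N=4$ and affine algebras.

We work over $\C$, and write $\N$ and $\Z_+$ for the non-negative and the positive integers. Brackets are supercommutators. Modules are not required to be $\Z_2$-graded; see Remark \ref{super}.

\section{Notations and preliminaries}

\subsection{Conformal Lie superalgebras of type I}

Let $\C\mathbf k\oplus(\C[\partial]\otimes P)$ be a Lie conformal superalgebra \cite{K} with $\partial\mathbf k=0$ and $\dim P<\infty$. Let $\g=\C\mathbf k\oplus\bigoplus_{n\in\Z}P_{(n)}$ be its Lie superalgebra of modes.

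\begin{defi}
We say that $\g$ is of {\bf type I} if $P$ is bigraded, by charge and by weight, in such a way that:
\begin{itemize}
\item[(1)] the charge decomposition is $P=P^{-1}\oplus P^0\oplus P^1$, where $P^0$ is even and $P^{\pm1}$ are odd of the same dimension $r\ge1$;
\item[(2)] the weights of $P^0$ lie in $\Z_+$, and $P^{-1}\oplus P^1$ has a single weight $\Delta\in\frac12\Z_+$;
\item[(3)] the bracket of $\g$ respects charge and degree. Here $a_{(n)}$ has the charge of $a$ and the degree $n+1-\operatorname{wt}a$, and $\mathbf k$ has charge and degree $0$.
\end{itemize}
\end{defi}

Upper indices denote the charge and lower indices the degree; thus $a_m$ is the mode of $a$ of degree $m$. Put $\fl=\g^0$, $\fa=\g^1$ and $\bar\fa=\g^{-1}$. The last two are abelian. \emph{The element $\mathbf k$ acts as $1$ on all modules}, so central charges and levels are part of the structure constants. A module over $\g$, or over a graded subalgebra, is \emph{smooth} if each vector is killed by all elements of sufficiently large degree. Smooth $\g$-modules are the weak modules over the vertex superalgebra $V=U(\g)\mathbf 1$, the module defined by the relations $P_{(n)}\mathbf 1=0$ for $n\ge0$ \cite{K,LL}.

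Fix a basis $\psi^0,\dots,\psi^{r-1}$ of $P^1$ and enumerate a basis of $\fa$ by
$$\xi_{rj+a}=\psi^a_{(-j-1)},\qquad j\in\Z,\quad 0\le a<r.$$
Then $\deg\xi_i=-\Delta-\lfloor i/r\rfloor$. Let $\fa[N]=\operatorname{span}\{\xi_i\mid i<N\}$. For a finite set $J\subset\Z$, let $\xi_J$ be the product of the $\xi_i$, $i\in J$, in decreasing order. Put
$$\Theta_k=\xi_{rk-1}\cdots\xi_1\xi_0\mathbf 1\in V,\qquad k\in\N .$$
A bar denotes the corresponding object for $\bar\fa$, as in $\bar\psi^a$, $\bar\xi_i$, $\bar\Theta_k$.

By the PBW theorem, $\xi_{n-1}\cdots\xi_0\mathbf 1$ has the least weight among the vectors of charge $n\ge0$, and for $n=rk$ it spans its weight space in that charge. Hence for $k\ge1$ there is a scalar $\beta_k$ with
\begin{equation}\label{beta}
\bar\psi^a_m\Theta_k=0\quad(m>\Delta+k-1),\qquad
\bar\psi^0_{\Delta+k-1}\cdots\bar\psi^{r-1}_{\Delta+k-1}\Theta_k=\beta_k\Theta_{k-1}.
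\end{equation}

\begin{defi}
We call $\g$ {\bf nondegenerate} if $\beta_k\ne0$ for all large $k$. In this case $k_0$ denotes the largest $k$ with $\beta_k=0$, and $k_0=0$ if there is none. A smooth module $M$ is {\bf exceptional} if $Y(\Theta_{k_0},z)M=0$.
\end{defi}

\subsection{The order of a vector}

\begin{defi}
For a smooth $\fa$-module $M$ and $d\in\Z$, let
$$M_{\ge d}=\{v\in M\mid \fa[N]^{N-d+1}v=0\text{ for some }N\ge d\}.$$
The {\bf order} of $v$ is $o(v)=\sup\{d\mid v\in M_{\ge d}\}\in\Z\cup\{\infty\}$.
\end{defi}

Since $\xi_N^2=0$, the defining condition passes from $N$ to $N+1$. So the $M_{\ge d}$ form a decreasing filtration by subspaces. It is exhaustive, because $\fa[d]v=0$ implies $o(v)\ge d$. If moreover $\xi_N\cdots\xi_{d+1}\xi_dv\neq0$ for all $N$, then $o(v)=d$. We define $\bar M_{\ge d}$ and $\bar o$ in the same way using $\bar\fa$.

\begin{lemm}\label{shift}
If $M$ is a smooth $\g$-module, then $\g^jM_{\ge d}\subset M_{\ge d+j}$ and $\g^j\bar M_{\ge d}\subset\bar M_{\ge d-j}$.
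\end{lemm}

\begin{proof}
By symmetry it suffices to prove the first inclusion. Let $\fa[N]^{N-d+1}v=0$. For $j=1$, enlarge $N$ so that $N>i$; then $\fa[N]^{N-d}\xi_iv=0$.

Let $x\in\g^j$ be homogeneous, with $j=0$ or $-1$. By the degree grading there is $C$ such that, for all $i,i'$, we have $[x,\xi_i]\in\fa[i+C]$ if $j=0$, and $[[x,\xi_i],\xi_{i'}]\in\fa[i+i'+C]$ if $j=-1$. Take $N'\ge\max(N,N+C,2N+C)$, and a set $J$ of $N'-d-j+1$ integers less than $N'$. At least $N-d-j+1$ of them are less than $N$. We show that $\xi_Jxv=0$.

For $j=0$, the element $\xi_Jx$ is a combination of $x\xi_J$, which kills $v$, and of terms $[x,\xi_i]\xi_{J\setminus\{i\}}$. Such a term lies in $\fa[N']^{N'-d+1}$ if $i<N$, and otherwise has at least $N-d+1$ factors from $\fa[N]$. In both cases it kills $v$.

For $j=-1$, the element $\xi_Jx$ is a combination of terms
$$x\xi_J,\qquad [x,\xi_i]\xi_{J\setminus\{i\}},\qquad [[x,\xi_i],\xi_{i'}]\xi_{J\setminus\{i,i'\}}.$$
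The first two end in at least $N'-d+1$ factors from $\fa[N']$. The third lies in $\fa[N']^{N'-d+1}$ if $i,i'<N$, and otherwise has at least $N-d+1$ factors from $\fa[N]$. So all of them kill $v$.
\end{proof}

A smooth module $M=\bigoplus_{j\in\Z}M^j$ over $\fa$ or $\g$, graded compatibly with the charge, is called \emph{normalized} if $M^j\subset M_{\ge j}$ for all $j$. Graded submodules and quotients of normalized modules are normalized. So the normalized $\g$-modules, with the homomorphisms of charge $0$, form an abelian category $\mathcal N$.

\section{Semi-infinite Kac modules}

\subsection{The Fock space}

Let $F$ have the basis $\ket I=\xi_{i_1}\wedge\xi_{i_2}\wedge\cdots$, where $I=\{i_1>i_2>\cdots\}$ contains all sufficiently negative integers. The algebra $\fa$ acts by exterior multiplication. The charge of $\ket I$ is $|I\cap\N|-|\Z_{<0}\setminus I|$. Write $\ket d$ for the vector with $I=\{i\mid i<d\}$. It has charge $d$, its annihilator in $U(\fa)$ is $U(\fa)\fa[d]$, and $\xi_d\ket d=\ket{d+1}$.

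\begin{lemm}\label{fill}
Let $E$ be a vector space.

{\rm(i)} For $0\ne v\in E\otimes F$ there are $J$, $N$ and $0\ne w\in E$ with $\xi_Jv=w\otimes\ket N$. The order $o(v)$ is the least charge occurring in $v$.

{\rm(ii)} Let $M$ be a normalized $\fa$-module. A linear map $f:M\to E\otimes F$ of negative charge that commutes, or anticommutes, with $\fa$ is zero.
\end{lemm}

\begin{proof}
(i) Write $v=\sum w_I\otimes\ket I$, and take $N$ larger than all elements of the sets that occur. Choose an occurring set $I$ of least charge $j$, and let $J=\{i<N\mid i\notin I\}$. Then $|J|=N-j$. Every other occurring set meets $J$, so $\xi_Jv=\pm w_I\otimes\ket N$. As $N$ may be arbitrarily large, $o(v)\le j$. Each occurring set omits at most $N-j$ integers below $N$, so $o(v)\ge j$.

(ii) If $v\in M^j$, then $o(f(v))\ge o(v)\ge j$, while $f(v)$ has charge less than $j$. Apply (i).
\end{proof}

For $x\in\fl$ write $[x,\xi_j]=\sum_ix_{ij}\xi_i$, and put $x^F=\sum x_{ij}:\!\xi_i\xi_j^*\!:$. Here $\xi_j^*$ is the contraction operator, and the normal order is taken with respect to $\ket0$. As usual \cite{K},
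$$[x^F,\xi_j]=[x,\xi_j],\qquad [x^F,y^F]=[x,y]^F+\omega(x,y)$$
for a scalar $2$-cocycle $\omega$. Each vector of $F$ is killed by $x^F$ once $\deg x$ is large. If $\deg x>0$, then $x^F$ kills every $\ket d$. If $\deg x=0$, then $x^F$ acts by a scalar on every $\ket{rk}$.

Let $\hl$ be the space $\fl$ with the bracket $[x,y]-\omega(x,y)\mathbf k$. If $E$ is a smooth $\hl$-module, then $\fl\oplus\fa$ acts on $E\otimes F$ by $x\mapsto x\otimes1+1\otimes x^F$ and $\xi_i\mapsto1\otimes\xi_i$.

\subsection{Constructing smooth $\g$-modules}

\begin{prop}\label{kac}
This action extends uniquely to a charge-graded action of $\g$. The resulting module $K(E)$ is smooth and normalized. For homogeneous $y\in\bar\fa$ and $w\in E$,
\begin{equation}\label{vanish}
y(w\otimes\ket d)=0\quad\text{if $[y,\xi_i]$ has positive degree and kills $w$ for all $i<d$.}
\end{equation}
\end{prop}

\begin{proof}
Given $y$ and $w$, the condition in \eqref{vanish} holds for all sufficiently negative $d$. For such $d$ and $u\in U(\fa)$, set
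$$y\cdot u(w\otimes\ket d)=[y,u](w\otimes\ket d),$$
which makes sense because $[y,u]\in U(\fl\oplus\fa)$. We have $[y,u\xi_i]=[y,u]\xi_i\pm u[y,\xi_i]$. For $i<d$ this element kills $w\otimes\ket d$, so the right side depends only on $u\ket d$. Taking $i=d-1$ and applying it to $w\otimes\ket{d-1}$ shows that the definitions for $d$ and $d-1$ agree. Since $F=\bigcup_dU(\fa)\ket d$, we obtain an operator of charge $-1$ on $E\otimes F$ which satisfies \eqref{vanish}.

Let $\rho$ be the resulting linear map $\g\to\operatorname{End}(E\otimes F)$. By construction $[\rho(y),\rho(\xi_i)]=\rho([y,\xi_i])$. For $x\in\fl$, the Jacobi identity now shows that $[\rho(x),\rho(y)]-\rho([x,y])$ anticommutes with $\fa$. It has charge $-1$, so it vanishes by Lemma \ref{fill}(ii). It follows in turn that $[\rho(y),\rho(y')]$ commutes with $\fa$ for $y,y'\in\bar\fa$, so this operator vanishes too. The same lemma gives uniqueness. Finally, for fixed $u$, $w$ and $d$, the vector $[y,u](w\otimes\ket d)$ is zero when $\deg y$ is large. Hence $K(E)$ is smooth.
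\end{proof}

\subsection{The adjoint functor}

For a graded $\fa$-module $M$ put
$$\Phi(M)=\varinjlim\big(M^0\xrightarrow{\ \xi_0\ }M^1\xrightarrow{\ \xi_1\ }M^2\xrightarrow{\ \xi_2\ }\cdots\big).$$
For $v\in M^j$, let $[v]\in\Phi(M)$ be the class of $\xi_{N-1}\cdots\xi_jv$ for large $N$. The functor $\Phi$ is exact. We identify $\Phi(E\otimes F)$ with $E$: here $[w\otimes\ket j]=w$, and $[w\otimes\ket I]=0$ for every other set $I$ of charge $j$.

\begin{lemm}\label{eta}
Let $M$ be a normalized $\fa$-module. There is an $\fa$-linear map $\eta:M\to\Phi(M)\otimes F$ of charge $0$ with $[\eta(v)]=[v]$, and
$$\ker\eta=\bigoplus_j\,(M^j\cap M_{\ge j+1}).$$
Every $\fa$-linear map $f:M\to E\otimes F$ of charge $0$ equals $(g\otimes1)\eta$ for a unique linear map $g$, namely $g=\Phi(f)$.
\end{lemm}

\begin{proof}
For $v\in M^j$ we look for a vector $\eta(v)$ of charge $j$ with
\begin{equation}\label{char}
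[\xi_J\eta(v)]=[\xi_Jv]\quad\text{for all finite }J\subset\Z.
\end{equation}
There is at most one, by Lemma \ref{fill}(i). Choose $N_0\le j\le N$ with
\begin{equation}\label{window}
\fa[N_0]v=0,\qquad\fa[N]^{N-j+1}v=0,
\end{equation}
and let $\mathcal J$ be the set of subsets of $[N_0,N)$ with $N-j$ elements. Put
$$\eta(v)=\sum_{J\in\mathcal J}\pm[\xi_Jv]\otimes\ket{(-\infty,N)\setminus J},$$
with the signs chosen so that \eqref{char} holds for $J\in\mathcal J$. The vector $\eta(v)$ also satisfies \eqref{window}.

Now let $J$ be arbitrary and $N'$ large. The monomial $\xi_{N'-1}\cdots\xi_{j+|J|}\,\xi_J$ is $0$ or $\pm\xi_{J'}$, where $J'$ consists of $N'-j$ integers less than $N'$. By \eqref{window}, it kills both $v$ and $\eta(v)$ unless $J'=J_0\cup[N,N')$ with $J_0\in\mathcal J$. In that case \eqref{char} for $J$ is \eqref{char} for $J_0$. This proves \eqref{char}, and uniqueness shows that $\eta$ is linear and commutes with $\fa$.

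If $\eta(v)=0$, then for some $N'$ all $\xi_{J_0\cup[N,N')}$ with $J_0\in\mathcal J$ kill $v$. Hence $\fa[N']^{N'-j}v=0$ and $o(v)>j$. Conversely, $o(v)>j$ forces $\eta(v)=0$ by Lemma \ref{fill}(i). Finally, $f(v)$ and $(\Phi(f)\otimes1)\eta(v)$ have the same classes $[\xi_J\,\cdot\,]$, so they are equal. The map $g$ is unique because $[\eta(v)]=[v]$.
\end{proof}

\begin{theo}\label{adjoint}
For $M\in\mathcal N$, the space $\Phi(M)$ has a unique structure of a smooth $\hl$-module for which $\eta:M\to K(\Phi(M))$ is a $\g$-homomorphism. The exact functor $\Phi$ is left adjoint to $K$, and $\Phi K=\mathrm{id}$. In particular, the category of smooth $\hl$-modules is the Serre quotient $\mathcal N/\ker\Phi$.
\end{theo}

\begin{proof}
For $x\in\fl$, the map $\eta x-(1\otimes x^F)\eta$ is $\fa$-linear of charge $0$. By Lemma \ref{eta} there is a unique operator $\hat x$ on $\Phi(M)$ with
$$\eta x=(\hat x\otimes1+1\otimes x^F)\eta .$$
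Taking commutators and using uniqueness, we get $[\hat x,\hat y]=\widehat{[x,y]}-\omega(x,y)$. If $\deg x$ is large, then $xv=0$ and $(1\otimes x^F)\eta(v)=0$, so $\hat x[v]=0$. Thus $\Phi(M)$ is a smooth $\hl$-module. For $y\in\bar\fa$, the map $\eta y-y\eta$ anticommutes with $\fa$ and has charge $-1$, so it is zero.

By uniqueness again, $(g\otimes1)\eta:M\to K(E)$ is $\g$-linear if and only if $g$ is $\hl$-linear. This gives the functoriality of $\Phi$ and the adjunction. The last assertion holds for any exact functor with a fully faithful right adjoint \cite[III.2]{Ga}.
\end{proof}

\section{Simple smooth $\g$-modules}

\subsection{An inequality between the two orders}

For a Laurent series, $\ord$ denotes the least exponent of $z$ that occurs, with $\ord0=\infty$. Up to a nonzero factor, $Y(\Theta_k,z)$ is the product of the fields $\partial^s\psi^a(z)$ for $0\le s<k$ and $0\le a<r$. The Wronskian of distinct powers of $z$ is a nonzero monomial. Therefore
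\begin{equation}\label{expand}
Y(\Theta_k,z)=\sum_Jc_J\,\xi_J\,z^{n(J)},\qquad r\,n(J)=\sum_{i\in J}i-\binom{rk}2,\qquad c_J\ne0,
\end{equation}
where $J$ runs over the sets with exactly $k$ elements in each class modulo $r$.

\begin{lemm}\label{estimate}
Let $v$ be a vector in a smooth $\g$-module.

{\rm(i)} If $o(v)\ge d$, there is $C$ such that $\ord Y(\Theta_k,z)v\ge kd-C$ for all $k$.

{\rm(ii)} If $\fa[rn]v=0$, then $\ord Y(\Theta_k,z)v\ge rkn$, and the coefficient of $z^{rkn}$ is a nonzero scalar times $\xi_{r(n+k)-1}\cdots\xi_{rn}v$.
\end{lemm}

\begin{proof}
(i) Choose $N_0\le d\le N$ with $\fa[N_0]v=0$ and $\fa[N]^{N-d+1}v=0$. Suppose that $\xi_Jv\ne0$, where $J=\{i_0<i_1<\cdots\}$. Then $i_s\ge s+N_0$ for all $s$. If $s\ge N-d$, then $\fa[s+d]^{s+1}v=0$, so $i_s\ge s+d$. Hence $r\,n(J)\ge rkd-(N-d)(d-N_0)$. Part (ii) is immediate from \eqref{expand}.
\end{proof}

\begin{lemm}\label{leading}
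Let $a,b$ be homogeneous elements of a vertex superalgebra with $a_{(i)}b=0$ for all $i>j$. For any vector $v$ in a weak module,
$$\ord Y(a_{(j)}b,z)v\ \ge\ \ord Y(a,z)v+\ord Y(b,z)v .$$
\end{lemm}

\begin{proof}
Under the hypothesis, the Borcherds identity reads
$$(a_{(j)}b)_{(m+n)}=\sum_{i\ge0}(-1)^i\binom ji\big(a_{(m+j-i)}b_{(n+i)}\pm b_{(n+j-i)}a_{(m+i)}\big).$$
The right side kills $v$ whenever $m\ge-\ord Y(a,z)v$ and $n\ge-\ord Y(b,z)v$.
\end{proof}

In the rest of this section $\g$ is nondegenerate.

\begin{prop}\label{key}
Let $v$ be a vector in a smooth $\g$-module. If $o(v)+\bar o(v)\ge1$, then $Y(\Theta_{k_0},z)v=0$.
\end{prop}

\begin{proof}
Apply the barred version of Lemma \ref{estimate}(ii) to the vector $\Theta_{k_0+l}\in V$. By \eqref{beta}, the leading coefficient of $Y(\bar\Theta_l,z)\Theta_{k_0+l}$ is a nonzero multiple of $\beta_{k_0+1}\cdots\beta_{k_0+l}\Theta_{k_0}$, hence of $\Theta_{k_0}$. Choose an integer $d$ with $o(v)\ge d$ and $\bar o(v)\ge1-d$. Lemmas \ref{leading} and \ref{estimate}(i) give
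$$\ord Y(\Theta_{k_0},z)v\ \ge\ l(1-d)+(k_0+l)d-C=l+k_0d-C,$$
with $C$ independent of $l$. Let $l\to\infty$.
\end{proof}

\subsection{Characterizing smooth $\g$-modules}

\begin{theo}\label{filtration}
Every finitely generated smooth $\g$-module $M$ has a finite filtration by submodules in which each factor is either exceptional, or can be graded as a normalized module $Q$ for which $\eta:Q\to K(\Phi(Q))$ is injective.
\end{theo}

\begin{proof}
For $s\in\Z$ put
$$W_s=\sum_{d\in\Z}M_{\ge d}\cap\bar M_{\ge-s-d}.$$
By Lemma \ref{shift} these are submodules. They increase with $s$ and exhaust $M$, so $M=W_s$ for large $s$. By Proposition \ref{key}, $W_{-1}$ is exceptional. It remains to filter $Q=W_s/W_{s-1}$ for $s\ge0$.

Let $Q^d$ be the image of $M_{\ge d}\cap\bar M_{\ge-s-d}$. We claim that the sum of the $Q^d$ is direct. Otherwise there is a relation $v_d+v_{d+1}+\cdots\in W_{s-1}$ with $v_i\in M_{\ge i}\cap\bar M_{\ge-s-i}$ and $v_d\notin W_{s-1}$. Since $W_{s-1}\subset M_{\ge d+1}+\bar M_{\ge1-s-d}$, we can write $v_d=v'+v''$ with $v'\in M_{\ge d+1}$ and $v''\in\bar M_{\ge1-s-d}$. Then $v'=v_d-v''\in\bar M_{\ge-s-d}$ and $v''=v_d-v'\in M_{\ge d}$. So $v'$ and $v''$ lie in $W_{s-1}$, a contradiction.

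Thus $Q$ is a graded module, with $o\ge d$ and $\bar o\ge-s-d$ on $Q^d$. Consider the submodules
$$Q(i)=\bigoplus_d\,(Q^d\cap Q_{\ge d+i}),\qquad i\in\N.$$
We have $Q(0)=Q$, and $Q(s+1)$ is exceptional by Proposition \ref{key}. After its grading is shifted by $i$, the module $Q(i)$ is normalized, and the kernel of its map $\eta$ is $Q(i+1)$. Since $\Phi(Q(i)/Q(i+1))=\Phi(Q(i))$, Theorem \ref{adjoint} shows that $Q(i)/Q(i+1)$ is a factor of the second kind.
\end{proof}

\begin{defi}
A simple smooth $\hl$-module $E$ is {\bf stable} if, for some $0\ne w\in E$, the descending chain of submodules $U(\g)(w\otimes\ket n)$, $n\in\N$, of $K(E)$ becomes stationary.
\end{defi}

\begin{theo}\label{simple}
{\rm(i)} Let $E$ be a simple smooth $\hl$-module and $w\in E$. Every nonzero submodule of $K(E)$ contains $w\otimes\ket n$ for all large $n$. The socle $L(E)$ of $K(E)$ is simple if $E$ is stable, and is zero otherwise.

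{\rm(ii)} The map $E\mapsto L(E)$ is a bijection from the isomorphism classes of stable simple smooth $\hl$-modules to those of non-exceptional simple smooth $\g$-modules.
\end{theo}

\begin{proof}
(i) By Lemma \ref{fill}(i), a nonzero submodule contains a nonzero vector $w_0\otimes\ket N$. This vector generates a graded submodule $M_0$, and $\Phi(M_0)$ is a nonzero submodule of $E$. So $w=[v]$ for some $v\in M_0^j$, and $w\otimes\ket n=\xi_{n-1}\cdots\xi_jv$ for large $n$.

If the chain becomes stationary, its limit is nonzero and lies in every nonzero submodule. It is therefore the unique simple submodule. Conversely, a simple submodule is generated by $w\otimes\ket n$ for each large $n$ when $w\neq0$, so the chain becomes stationary.

(ii) If $E$ is stable, then $L(E)$ contains a nonzero vector $w\otimes\ket{rn}$. So it is graded, and it is not exceptional by Lemma \ref{estimate}(ii). By (i), $\Phi(L(E))=E$.

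Suppose that $L(E)\cong L(E')$. The homogeneous components of an isomorphism are homomorphisms, so one of them is an isomorphism. It preserves $o$, which equals the charge on nonzero homogeneous vectors. Hence it has charge $0$, and applying $\Phi$ gives $E\cong E'$.

Finally, let $M$ be simple, smooth and not exceptional. By Theorem \ref{filtration}, $M$ is a graded submodule of $K(E)$ with $\Phi(M)=E$. Let $0\ne E'\subset E$ be a submodule and $0\neq w\in E'$. As in (i), $w\otimes\ket n\in M$ for large $n$. So $M\cap K(E')\ne0$, whence $M\subset K(E')$ and $E'=E$. Thus $E$ is simple, and by (i) it is stable and $M=L(E)$.
\end{proof}

\begin{rema}\label{super}
The theorem also holds for simple supermodules, up to parity change. Indeed, the filtration in Theorem \ref{filtration} respects parity. On a simple supermodule that embeds in $K(E)$ in this way, the parity minus the charge is constant modulo $2$, and the rest of the proof uses only charge-graded submodules.
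\end{rema}

\subsection{A criterion for stability}

Fix $m\in\Z_+$. The elements of $\fl_m$ act by commuting operators on the vectors killed by $\fl_{>m}$. So on these vectors we may define
$$P_k=\det\big([\psi^a_{-\Delta-k},\,\bar\psi^b_{\Delta+k+m}]\big)_{0\le a,b<r},\qquad k\in\Z.$$

\begin{prop}\label{criterion}
Let $E$ be a simple smooth $\hl$-module. Suppose that $S\subset E$ is killed by $\fl_{>m}$ and is a simple module over a subalgebra $\mathfrak q$ with $\fl_{\ge m}\subset\mathfrak q\subset\fl_{\ge0}$. If $P_kS\ne0$ for all large $k$, then $E$ is stable. If $P_kS\neq0$ for all $k\in\Z$, then $K(E)$ is simple.
\end{prop}

\begin{proof}
Let $w\in S$ and $y^b=\bar\psi^b_{\Delta+k+m}$. By \eqref{vanish}, $y^b$ kills $w\otimes\ket{rk}$. For $x\in\fl_m$ and $J\subset[rk,rk+r)$ we have $x^F\xi_J\ket{rk}=0$. Commuting the $y^b$ to the right therefore gives
\begin{equation}\label{down}
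y^0\cdots y^{r-1}(w\otimes\ket{rk+r})=\pm P_kw\otimes\ket{rk}.
\end{equation}
For a submodule $M\subset K(E)$, the space $\{w\in S\mid w\otimes\ket{rk}\in M\}$ is a $\mathfrak q$-submodule of $S$. So if $P_kS\ne0$ and $M$ contains $S\otimes\ket{rk+r}$, then $M$ contains $S\otimes\ket{rk}$. By Theorem \ref{simple}(i), there is then a single $k$ such that all nonzero submodules contain $S\otimes\ket{rk}$. Hence $E$ is stable.

Under the second hypothesis, a nonzero submodule $M$ contains $S\otimes F$. The space $\{w\in E\mid w\otimes F\subset M\}$ is an $\hl$-submodule, so $M=K(E)$.
\end{proof}

The case $\mathfrak q=\fl_{\ge m}$ is that of a Whittaker vector. The case $\mathfrak q=\fl_{\ge0}$ is that of the induced modules of \cite{MZ}.

\section{Simple smooth modules over the $N=2$ algebra}

The $N=2$ algebra of central charge $c$ is spanned by $\mathbf k=1$ and by $L_m,H_m,G^\pm_s$ for $m\in\Z$, $s\in\frac12+\Z$. The $L_m$ satisfy the Virasoro relations with central charge $c$, and
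\begin{gather*}
[L_m,H_n]=-nH_{m+n},\qquad[H_m,H_n]=\tfrac c3m\delta_{m+n,0},\\
[L_m,G_s^\pm]=(\tfrac m2-s)G^\pm_{m+s},\qquad[H_m,G^\pm_s]=\pm G^\pm_{m+s},\qquad[G^\pm_s,G^\pm_t]=0,\\
[G^+_s,G^-_t]=2L_{s+t}+(s-t)H_{s+t}+\tfrac c3(s^2-\tfrac14)\delta_{s+t,0}.
\end{gather*}
Spectral flow sends $G^\pm_s$ to $G^\pm_{s\pm\theta}$ and preserves each $\fl_m$. It is an automorphism for $\theta\in\Z$. For $\theta=\frac12$ it is an isomorphism onto the Ramond form of the algebra, to which our results therefore apply as well.

Here $r=1$ and $\xi_i=G^+_{-i-3/2}$. On $\Theta_{k-1}$ we have $H_0=k-1$ and $2L_0=k^2-1$. Applying $[G^+_{-k-1/2},G^-_{k+1/2}]$ gives
\begin{equation}\label{beta2}
\beta_k=k\big(\tfrac c3(k+1)-(k-1)\big).
\end{equation}
So the algebra is always nondegenerate. We have $k_0=p+1$ if $c=3p/(p+2)$ with $p\in\N$, and $k_0=0$ otherwise.

\subsection{Simple smooth modules over the even part}

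On $\ket0$, the operators $L_2^FL_{-2}^F$, $L_1^FH_{-1}^F$ and $H_1^FH^F_{-1}$ act by $-\frac{11}2$, $2$ and $1$. These are the usual anomalies of the $bc$ system of weights $(\frac32,-\frac12)$. Hence $\hl$ is the twisted Heisenberg--Virasoro algebra with Virasoro central charge $c+11$ and
\begin{equation}\label{HV}
[L_m,H_n]=-nH_{m+n}-(m^2+m)\delta_{m+n,0},\qquad[H_m,H_n]=\lambda m\delta_{m+n,0},\qquad\lambda=\tfrac c3-1.
\end{equation}

Let $\D_n$, for $n\le\infty$, be generated by $n$ pairs $p_i,q_i$ with the Weyl relations $[p_i,q_j]=\delta_{ij}$. A $\D_\infty$-module is smooth if each vector is killed by almost all $p_i$. The next lemma is the argument of \cite{MZ,TYZ,LPXZ} with coefficients in an auxiliary algebra.

\begin{lemm}\label{coeff}
Let $A$ be a unital algebra of at most countable dimension, and let $c'\in\C$.

{\rm(i)} The simple $U(\Vir)\otimes A$-modules $M$ that are smooth of central charge $c'$ correspond bijectively to the pairs $(m,S)$, where $m\in\N$ and $S$ is a simple $U(\fv_m)\otimes A$-module on which $L_m$ is injective if $m>0$. Here $S$ is the joint kernel of the $L_i$, $i>m$. If $m>0$, then $M=\Ind S$, the module of central charge $c'$ induced from $\Vir_{\ge0}$. If $m=0$, then $M$ is the tensor product of $S$ with a simple highest weight module.

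{\rm(ii)} The simple smooth $\D_\infty\otimes A$-modules are the modules $\C[q_i\mid i>n]\otimes S$, for a unique $n\in\N$ and a unique simple $\D_n\otimes A$-module $S$ on which $p_n$ is injective if $n>0$.
\end{lemm}

\begin{proof}
(i) Take the least $m\ge0$ for which the joint kernel $S$ is nonzero. Suppose that $m>0$. Then $L_m$ is injective on $S$. The proof of \cite[Theorem 1]{MZ}, which uses only this property, shows that every nonzero Virasoro submodule of $\Ind S$ meets $S$, and that $S$ is the joint kernel of the $L_i$, $i>m$, in $\Ind S$. Hence $M=\Ind S$, and $\Ind S$ is simple if and only if $S$ is.

Let $m=0$, and suppose that $S$ is torsion-free over $\C[L_0]$. The Kac determinants are nonzero polynomials in $L_0$, so again every nonzero submodule of $\Ind S$ meets $S$. Then $M=\Ind S$ and $S$ is simple over $\C[L_0]\otimes A$, which contradicts Schur's lemma. So $L_0$ has a nonzero eigenspace $S_h$ in $S$. It generates $M$ and is the lowest $L_0$-eigenspace of $M$, so it is a simple $A$-module. Thus $M$ is a quotient of the tensor product of a Verma module with $S_h$. Since $\operatorname{End}_AS_h=\C$, the submodules of this product come from submodules of the Verma module, and the claim follows.

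(ii) Take the least $n$ for which the joint kernel $S$ of the $p_i$, $i>n$, is nonzero. These $p_i$ act on $\C[q_i\mid i>n]\otimes S$ as partial derivatives, so every nonzero submodule meets $S$. Conclude as in (i).
\end{proof}

If $c\ne3$, the operators
$$L'_n=L_n-\frac1{2\lambda}\sum_{i\in\Z}:\!H_iH_{n-i}\!:+\frac{n+1}\lambda H_n$$
on a smooth $\hl$-module commute with all $H_i$. They satisfy the Virasoro relations with central charge $c'=c+10+36/(c-3)$. So smooth $\hl$-modules are the same as smooth modules over $U(\Vir)\otimes\D_\infty\otimes\C[H_0]$ of central charge $c'$, where $p_i=H_i$.

\subsection{The classification}

For $c=3p/(p+2)$, the unitary discrete series \cite{BFK} consists of the simple highest weight modules with highest weights
$$(L_0,H_0)=\Big(\frac{ij-1/4}{p+2},\frac{i-j}{p+2}\Big),\qquad i,j\in\tfrac12+\N,\quad i+j\le p+1.$$
They are permuted by integral spectral flow, and they are modules over the simple quotient of $V$ \cite{A1}.

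\begin{prop}\label{unitary}
For $c=3p/(p+2)$, the simple exceptional modules are exactly the modules of the unitary discrete series.
\end{prop}

\begin{proof}
The vector $\Theta_{p+1}$ spans the subspace of $V$ of its weight and charge, and its norm for the contravariant form is $\beta_1\cdots\beta_{p+1}=0$. So it vanishes in the simple quotient of $V$, and the discrete series is exceptional.

Conversely, let $M$ be simple and exceptional. Let $X(s,m)$ be the space of vectors killed by $\fl_{>m}$, by $G^+_t$ for $t\ge s$, and by $G^-_t$ for $t>m-s$. Take the least $m\in\N$ for which some $X(s,m)$ contains a vector $v_s\ne0$. For $t=s-1,s-2,\dots$ put $v_t=G^+_tv_{t+1}$ if this vector is nonzero. Otherwise put $v_t=v_{t+1}$ and call $t$ a \emph{gap}. The commutation relations give $0\neq v_t\in X(t,m)$. By Lemma \ref{estimate}(ii), there is a gap among any $p+1$ consecutive values of $t$. At a gap, $v_t$ is killed by $G^+_t$ and by $G^-_{m-t}$, so
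\begin{equation}\label{gap}
\big(2L_m+(2t-m)H_m+\tfrac c3(t^2-\tfrac14)\delta_{m,0}\big)v_t=0.
\end{equation}

Suppose that $m>0$. Then $xG^+_tv_{t+1}=G^+_txv_{t+1}$ for $x\in\fl_m$, so the operator in \eqref{gap} also kills all later vectors of the sequence. At the second gap $t$ we get $\fl_mv_t=0$, and hence $v_t\in X(t,m-1)$. This contradicts the choice of $m$.

So $m=0$. After a spectral flow we may assume that $n+\frac12$ and $-\frac12$ are consecutive gaps, where $0\le n\le p$. The vector $v=v_{-1/2}=G^+_{1/2}\cdots G^+_{n-1/2}v_{n+1/2}$ is killed by all modes of positive degree. The two relations \eqref{gap} give
$$(2L_0-H_0)v=0,\qquad\big(2L_0+n^2+(2n+1)(H_0-n)+\tfrac c3n(n+1)\big)v=0.$$
Hence $2L_0v=H_0v=\frac n{p+2}v$. This is the highest weight with $i=n+\frac12$ and $j=\frac12$.
\end{proof}

Theorem \ref{simple}, formula \eqref{beta2}, Lemma \ref{coeff} and Proposition \ref{unitary} now give the following result.

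\begin{theo}\label{N2}
Let $c\in\C$. A simple smooth module over the $N=2$ algebra of central charge $c$ either belongs to the unitary discrete series, or is isomorphic to $L(E)$ for a unique stable simple smooth module $E$ over the algebra \eqref{HV}. The two cases exclude each other.

If $c\neq3$, the simple smooth modules $E$ correspond bijectively to the following data: the scalar by which $H_0$ acts, integers $m,n\in\N$, and a simple $U(\fv_m)\otimes\D_n$-module on which $L'_m$ is injective if $m>0$ and $p_n$ is injective if $n>0$.
\end{theo}

In particular, $H_0$ is diagonalizable on every simple smooth module over the $N=2$ algebra.

\subsection{Whittaker modules and unstable modules}

In Proposition \ref{criterion} we now have $P_k=2L_m-(2k+m+3)H_m$. So $E$ is stable as soon as $\fl_mS\ne0$. For highest weight and Whittaker modules we can say more.

\begin{coro}\label{whittaker}
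Let $E$ be a simple smooth $\hl$-module. Suppose that $m\in\N$ and $0\ne w\in E$ satisfy $\fl_{>m}w=0$, $L_mw=\mu w$ and $H_mw=\nu w$. Put
$$\pi(n)=2\mu-(2n+m+3)\nu+\delta_{m,0}(n+1)\big(\tfrac c3(n+2)-n\big).$$
If $\pi$ is not the zero polynomial, then $E$ is stable, and $K(E)$ is simple if and only if $\pi$ has no integer root.
\end{coro}

\begin{proof}
Let $v_n=w\otimes\ket n$. On $\ket n$ we have $H_0^F=n$ and $2L_0^F=n(n+2)$. By \eqref{vanish},
\begin{equation}\label{ladder}
G^-_tv_n=0\quad(t\ge n+m+\tfrac32),\qquad G^-_{n+m+3/2}v_{n+1}=\pi(n)v_n.
\end{equation}
As in Proposition \ref{criterion}, this gives stability, and simplicity when $\pi$ has no integer root. It also gives $\bar o(v_j)+j=-m-2$ for $j\ll0$, whereas $\bar o(v_{n+1})+n+1>-m-2$ if $\pi(n)=0$. In that case $v_j\notin U(\g)v_{n+1}$ by Lemma \ref{shift}.
\end{proof}

\begin{exam}\label{ex3}
Let $c=3$, and let $E$ be the simple highest weight module with $(\mu,\nu)=(\frac12,1)$. Then $\pi=0$. By \eqref{ladder} and the PBW theorem, $v_{n+1}$ spans the lowest eigenspace of $L_0-(n+\frac32)H_0$ in $U(\g)v_{n+1}$. The vector $v_n$ has the same eigenvalue, so it does not lie in this submodule. Thus $E$ is not stable.
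\end{exam}

\begin{exam}\label{exgen}
Let $c\ne3$ and $\gamma=1/(2\lambda^2)$. There is a simple smooth $\hl$-module $E$ with a vector $w\neq0$ such that
$$H_1w=w,\qquad H_iw=0\ \ (i\ge2),\qquad L'_iw=0\ \ (i=2\text{ or }i\ge4),\qquad L_0'L_3'w=\gamma w.$$
To see this, let $L'_3=x$, $L'_0=3-3x\frac d{dx}+\gamma x^{-1}$ and $L_2'=L_4'=\cdots=0$ act on $\C[x^{\pm1}]$. Induce to $\Vir$, tensor with a Heisenberg Whittaker module, and take a simple quotient of the submodule generated by the product of $1$ and the Whittaker vector. No power of $L_3'$ kills $w$, because $L_0'(L_3')^{j+1}w=(\gamma-3jL_3')(L_3')^jw$. On vectors killed by $H_1-1,H_2,H_3,\dots$ we have
$$L_i=L'_i\ \ (i\ge3),\qquad L_2=L_2'+\lambda\gamma,\qquad L_0=L_0'+\lambda^{-1}H_{-1}+\text{const}.$$

Suppose that $E$ is stable, and take $v=w\otimes\ket n\in L(E)$. Write $y=G^-_{n+7/2}=\bar\xi_{\bar n}$. By \eqref{vanish} and the computation \eqref{down}, $v$ is killed by $\bar\fa[\bar n]$ and by no product $\bar\xi_N\cdots\bar\xi_{\bar n}$. So Theorem \ref{simple}, with $G^+$ and $G^-$ interchanged, embeds $L(E)$ in $\bar E\otimes\bar F$ with $\bar E$ simple of level $\lambda$. The $H_0$-eigenvector $v$ has $\bar o(v)=\bar n$, so it takes the form $\bar w\otimes\ket{\bar n}$. Computing $2H_{-1}L_3v$ in the two realizations gives
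$$2H_{-1}L_3w\otimes\ket n+\xi_nyv=2H_{-1}L_3\bar w\otimes\ket{\bar n}-y\xi_nv.$$
Since $[\xi_n,y]v=2L_2v=2\lambda\gamma v$, we obtain
$$L_0'L_3\bar w\otimes\ket{\bar n}\equiv(L_0'L_3-\gamma)w\otimes\ket n=0\pmod{\C L_3v},$$
where on the left $L_0'$ belongs to the Virasoro algebra commuting with the $H_i$ on $\bar E$. Thus $L_3\bar w$ is an eigenvector of $L_0'$. It is killed by the $L'_i$, $i>3$, and by no power of $L_3'$. Hence the pair $(m,S)$ attached to $\bar E$ by Lemma \ref{coeff}(i) has $m=3$, and $S$ is generated by this eigenvector. Comparing eigenvalues shows that $L_3'S$ is a proper nonzero submodule of $S$, a contradiction. So $E$ is not stable.
\end{exam}

\section{Applications to the $N=4$ and affine algebras}

\subsection{The small $N=4$ algebra}

The even part of this algebra is $\Vir\ltimes\hsl$, of level $\ell$ and central charge $c=6\ell$. Write $T^{12}=e$, $T^{21}=f$ and $T^{11}=-T^{22}=h/2$. The odd fields $G^1,G^2\in P^1$ and $\bar G^1,\bar G^2\in P^{-1}$ are primary of weight $\frac32$. They span the standard $\mathfrak{sl}_2$-module and its dual, and
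$$[G^a_s,\bar G^b_t]=2\delta_{ab}L_{s+t}+2(s-t)T^{ab}_{s+t}+2\ell(s^2-\tfrac14)\delta_{ab}\delta_{s+t,0}.$$
The space $F$ is a doublet of $bc$ systems, of central charge $-22$ and level $1$. So $\hl=\Vir\ltimes\hsl$ has central charge $c+22$ and level $\ell-1$.

To describe its simple smooth modules we use localization at a root vector, as in \cite{M}. The formulas below are those of the inverse Hamiltonian reduction of Semikhatov \cite{S} and Adamovi\'c \cite{A2}. Let $\D(\C^*)$ be the algebra of algebraic differential operators on $\C^*$.

\begin{prop}\label{sl2}
Let $A$ be a unital algebra of at most countable dimension. Let $E$ be a simple $U(\hsl)\otimes A$-module that is smooth of level $\kappa\ne-2$. Then one of the following holds.

{\rm(i)} $\kappa\in\N$, and $E$ is the tensor product of an integrable simple highest weight module and a simple $A$-module.

{\rm(ii)} There is a largest $d$ such that $e_d$ is injective on $E$. The localization $E'=E[e_d^{-1}]$ is canonically a simple smooth module over
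$$\mathcal A=U(\Vir)\otimes\D_\infty\otimes\D_\infty\otimes\D(\C^*)\otimes A,$$
of central charge $13-6(\kappa+2)-6/(\kappa+2)$, on which the $p_i$ of the first $\D_\infty$ are locally nilpotent. This $\mathcal A$-module and $d$ determine $E$.
\end{prop}

\begin{proof}
Since $\operatorname{ad}e_n$ is nilpotent on $\hsl$, each $e_n$ is injective or locally nilpotent on $E$. By smoothness it is locally nilpotent for large $n$.

Suppose that all $e_n$ are locally nilpotent. Then $k^{-1}\ord e(z)^kv\to\infty$ for each $v\in E$. In the vacuum module, $f_1e_{-1}^k\mathbf 1=k(\kappa-k+1)e_{-1}^{k-1}\mathbf 1$, and $f_ie_{-1}^k\mathbf 1=0$ for $i>1$. Put $k_1=\kappa+1$ if $\kappa\in\N$, and $k_1=0$ otherwise. By Lemma \ref{leading},
$$\ord e(z)^{k_1}v\ge\ord e(z)^kv+(k-k_1)\ord f(z)v\longrightarrow\infty.$$
So $\kappa\in\N$ and $e(z)^{\kappa+1}=0$ on $E$. Then $E$ is a weak module over the simple affine vertex algebra \cite[Section 6.6]{LL}, and hence a direct sum of integrable simple highest weight modules \cite{DLM}. This gives (i).

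Otherwise $d$ exists. The module $E'$ is smooth, and $E$ is its unique simple submodule over $U(\hsl)\otimes A$. Let $R=\C[e_d^{-1},e_n\mid n\in\Z]$. Let $I_j\subset R$ be the ideal generated by the $e_n$ with $n>d+j$ and by all products of $j$ elements $e_n$ with $n>d$. Each vector of $E'$ is killed by some $I_j$. Over $R/I_j$, the series $z^{d+1}e_d^{-1}e(z)-1$ is the sum of a nilpotent Laurent polynomial and a power series without constant term. Taking logarithms, we get a factorization
$$e(z)=u\,z^{\alpha_0}\exp\Big(-\sum_{n\ne0}\frac{\alpha_n}nz^{-n}\Big),\qquad\alpha_0=-d-1.$$
Here $e_d^{-1}u-1$ and the $\alpha_n$ with $n>0$ are nilpotent, and $\alpha_n=0$ for large $n$. In particular $e(z)$ is a unit of $(R/I_j)((z))$. The factorizations are compatible as $j$ varies, so they define operators $u^{\pm1}$ and $\alpha_n$ on $E'$.

Let $L^S$ be the Sugawara field and $\alpha(z)=\sum\alpha_nz^{-n-1}$. The derivations $\operatorname{ad}h_m$ and $\operatorname{ad}L^S_m$ of $R$ map $I_{j+|m|+1}$ into $I_j$, so they can be applied to the factorization. They multiply $e(z)$ by $2z^m$ and by $z^{m+1}\alpha(z)+(m+1)z^m$, respectively. Hence
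\begin{align*}
[h_m,\alpha_n]&=2m\delta_{m+n,0},&[h_m,u]&=2\delta_{m,0}u,\\
[L^S_m,\alpha_n]&=-n\alpha_{m+n}+m(m+1)\delta_{m+n,0},&[L^S_m,u]&=(\alpha_m+\delta_{m,0})u.
\end{align*}
Put $\alpha^*=h-\frac\kappa2\alpha$. Its modes commute with each other. After rescaling, the pairs $(\alpha_n,\alpha^*_{-n})$ and $(\alpha^*_n,\alpha_{-n})$, $n>0$, generate two copies of $\D_\infty$, and $u^{\pm1},\alpha_0^*$ generate $\D(\C^*)$. By the relations above, the field
$$L^S-\Big(\tfrac12:\!\alpha\alpha^*\!:-\tfrac12\partial\alpha^*+\tfrac\kappa4\partial\alpha\Big)$$
commutes with $\alpha$, $\alpha^*$ and $u$. The field in parentheses is a Virasoro field of central charge $2+6\kappa$, so the difference is a Virasoro field of the stated central charge. This defines the action of $\mathcal A$.

Let $M\subset E'$ be an $\mathcal A$-submodule. It is invariant under $R$, $h$ and $L^S$. So the maps $\bar f_n:M\to E'/M$ induced by the $f_n$ are $R$-linear. The identity
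$$2(\kappa+2)L^S=\tfrac12:\!hh\!:+\,2:\!ef\!:-\,\partial h$$
gives $e(z)\bar f(z)v=0$ for $v\in M$. If $I_jv=0$, then $I_j$ kills all coefficients of $\bar f(z)v$. Since $e(z)$ is a unit over $R/I_j$, we get $\bar f(z)v=0$. Thus $M$ is invariant under $\hsl$ and $e_d^{-1}$, so it is $0$ or $E'$.

The same argument applies to the graph of an $\mathcal A$-isomorphism between two such localizations with the same $d$. It shows that the isomorphism is $\hsl$-linear, so it identifies their simple submodules.
\end{proof}

\begin{theo}\label{N4}
The small $N=4$ algebra is nondegenerate for every $c$, and $k_0=0$ unless $c=-6+6/j$ with $j\in\Z\setminus\{0,-1\}$. Away from these values, every simple smooth module is $L(E)$ for a unique stable simple smooth module $E$ over $\Vir\ltimes\hsl$ of central charge $c+22$ and level $\ell-1$.

If $c\ne-6$, each simple smooth module $E$ of this central charge and level satisfies one of the following:

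{\rm(i)} $\ell\in\Z_+$, and $E$ is the tensor product of a simple smooth Virasoro module and an integrable simple highest weight $\hsl$-module;

{\rm(ii)} $E$ is determined by an integer $d$ and a simple module over $U(\fv_m\oplus\fv_{m'})\otimes\D_n\otimes\D(\C^*)$, for some $m,m',n\in\N$.
\end{theo}

\begin{proof}
Let $s=k+\frac12$, $\tau=\ell+1$ and $B^{ab}=[G^a_{-s},\bar G^b_s]$. The vector $\Theta=\Theta_{k-1}$ is $\mathfrak{sl}_2$-invariant, has weight $k^2-1$, and is killed by $\bar G^1_s$ and $\bar G^2_s$. Hence $B^{21}\Theta=0$, and
\begin{align*}
\bar G^1_sG^1_{-s}G^2_{-s}\Theta&=B^{11}G^2_{-s}\Theta=2k\big(\tau(k+1)+1\big)G^2_{-s}\Theta,\\
\bar G^2_sG^2_{-s}\Theta&=B^{22}\Theta=2(k+1)(\tau k-1)\Theta .
\end{align*}
So $\beta_k=\pm4k(k+1)(\tau k-1)(\tau(k+1)+1)$. Since $c=6\tau-6$, the first part follows from Theorem \ref{simple}.

If $c\neq-6$, the level $\ell-1$ is noncritical, and $L-L^S$ is a Virasoro field commuting with $\hsl$. Apply Proposition \ref{sl2} with $A=U(\Vir)$, and then Lemma \ref{coeff} to each Virasoro and Weyl factor in turn.
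\end{proof}

Here $P_k=4L_m^2-(2k+m+3)^2(h_m^2+4e_mf_m)$. So, in the setting of Proposition \ref{criterion}, $E$ is stable whenever $L_m^2$ or $h_m^2+4e_mf_m$ is nonzero on $S$.

\subsection{Affine Lie superalgebras}

Let $\dot\g$ be $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, with its grading $\dot\g^{-1}\oplus\dot\g^0\oplus\dot\g^1$. Normalize the supertrace form by $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. The critical level is $-h^\vee$, where $h^\vee=m-n$ or $-2n$, respectively. Let $\g$ be the affinization of $\dot\g$ at level $\kappa$. It is of type I with $\Delta=1$, and $\hl$ is the affinization of $\dot\g^0$ with respect to the form
$$\kappa(x,y)-\operatorname{tr}_{\dot\g^1}(\operatorname{ad}x\operatorname{ad}y).$$
List the roots $\gamma_1,\dots,\gamma_r$ of $\dot\g^1$ in decreasing order for a generic dominant linear functional, and put
$$a_i=h^\vee+\sum_{j<i}(\gamma_j,\gamma_i)\in\Z.$$
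For $\mathfrak{gl}(m|n)$ these are the numbers $m+1-i-j$ with $1\le i\le m$ and $1\le j\le n$.

\begin{theo}\label{affine}
If $\kappa\ne-h^\vee$, then $\g$ is nondegenerate, so Theorems \ref{filtration} and \ref{simple} apply. If moreover $\kappa+h^\vee\ne a_i/k$ for all $i$ and all $k\in\Z_+$, then every simple smooth $\g$-module is $L(E)$ for a unique stable simple smooth $\hl$-module $E$. The same holds for $\mathfrak{sl}(m|n)$ and $\mathfrak{psl}(n|n)$, with the numbers $a_i$ of the corresponding general linear superalgebra.
\end{theo}

\begin{proof}
Choose root vectors for $\gamma_i$ and $-\gamma_i$ that pair to $1$, and let $x_i$ and $y_i$ be their modes of degree $-k$ and $k$. Then $[x_i,y_i]$ acts on vectors of weight $\mu$ by $(\mu,\gamma_i)-k\kappa$. The vector $\Theta_{k-1}$ is killed by all $y_i$. It spans a $\dot\g^0$-module of weight $(k-1)\sum_j\gamma_j$, and $(\sum_j\gamma_j,\gamma_i)=-h^\vee$ for each $i$.

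Put $w_i=x_i\cdots x_1\Theta_{k-1}$. For $i\ge2$, the vector $y_iw_{i-1}$ is a combination of products of $i-2$ distinct $x_j$ applied to $\Theta_{k-1}$. Its weight relative to $\Theta_{k-1}$ is $\gamma_1+\dots+\gamma_{i-1}-\gamma_i$, which exceeds the weight of every such product. So $y_iw_{i-1}=0$, and
$$y_iw_i=[x_i,y_i]w_{i-1}=\big(a_i-k(\kappa+h^\vee)\big)w_{i-1}.$$
Thus $\beta_k=\pm\prod_i\big(k(\kappa+h^\vee)-a_i\big)$, and the assertions follow from Theorem \ref{simple}. The scalars $\beta_k$ do not change on passing to $\mathfrak{sl}(m|n)$ or $\mathfrak{psl}(n|n)$.
\end{proof}

\end{document}
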